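# The kernel of the Kirwan map by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jeffrey, Mare and Woolf that the kernel of the Kirwan map of a torus action is the sum of the kernels for its generic circles. The Tolman–Weitsman theorem is proved at the same time. The argument is Mayer–Vietoris gluing over convex sets, and its Morse-theoretic input is classical Morse–Bott theory. We also compute the residue kernel of a circle by one application of Poincaré duality.

## 1. The theorems and what is new

Let a torus $T$ of positive dimension act on a compact symplectic manifold $M$ with moment map $\mu:M\to\mathfrak t^*$, and let $0$ be a regular value. Fixed points need not be isolated. Cohomology has complex coefficients. Write
$$H=H_T^*(M),\qquad R=H_T^*(\mathrm{pt}),\qquad \mu^\xi=\langle\mu,\xi\rangle .$$
The Kirwan map is the restriction
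$$\kappa:H\to H_T^*(\mu^{-1}(0))=H^*(M/\!/T).$$

Let $S\subset T$ be a circle, generated by a lattice vector $\xi$. Call $S$ and $\xi$ *generic* if $M^S=M^T$ and $0$ is a regular value of $\mu^\xi$. The equivariant Kirwan map is then the restriction
$$\kappa_S:H\to H_T^*(\{\mu^\xi=0\})=H^*_{T/S}(M/\!/S).$$
Let $\mathcal F_\pm$ be the set of components $F$ of $M^T$ with $\pm\mu^\xi(F)>0$. Let $K^S_\pm\subset H$ consist of the classes that vanish on every $F\in\mathcal F_\pm$.

**Theorem A** ([JMW, Theorems 1.2 and 1.6], [TW]). *With sums over all generic circles,*
$$\ker\kappa=\sum_S\ker\kappa_S=\sum_S\,(K_-^S+K_+^S).$$

For generic $S$, write $R=\mathbb C[X,Y_1,\dots,Y_m]$, where $X,Y_1,\dots,Y_m$ is a basis of $\mathfrak t^*$ with $Y_j(\xi)=0$. Let $e_F$ be the equivariant Euler class of the normal bundle of $F$, and put
$$\Lambda(\eta)=\sum_{F\in\mathcal F_+}\int_F\frac{\eta|_F}{e_F}.$$
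Let $\operatorname{Res}^+_X$ be the sum of the residues in $X$ at all finite poles. The *residue kernel* $\ker_{\rm res}\kappa_S$ consists of the $\eta\in H$ with $\operatorname{Res}_X^+\Lambda(\eta\zeta)=0$ for all $\zeta\in H$.

**Theorem B** ([JMW, Theorem 1.4], [Go]). *For every generic circle,*
$$\ker\kappa_S=K_-^S\oplus K_+^S=\ker_{\rm res}\kappa_S .$$

### Earlier proofs

The simplest route to Theorem A that I know is that of Tolman and Weitsman [TW]. It rests on Kirwan's Morse theory of minimally degenerate functions [Ki], whose critical sets may be singular. It inducts over the critical sets $C$ of $|\mu|^2$. At each one it shows that a class is divisible by an Euler class, matches the negative bundle with that of a second function $|\mu+\lambda\mu(C)|^2$, and uses that function to build a correcting class.

The proof in [JMW] follows this plan and also uses the Jeffrey–Kirwan residue formulas. The $K$-theoretic version [HL] follows the same plan, and Goldin's kernel computation [Go] quotes [TW].

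The direct proof of the residue equality in [JMW] is a further induction, over the fixed components. It extends [Je] and [JM], which treat isolated fixed points.

### What is new

The statements are known. The contribution is two simpler proofs.

* Theorem A is a formal consequence of the fact that classes extend from $\mu^{-1}(P)$ to $M$ when $P$ is convex (§3). This removes the divisibility argument, the comparison of negative bundles and the corrections at critical sets. The extension property is proved in §4 with an ordinary Morse–Bott function. Neither minimal degeneracy, nor Kirwan's surjectivity theorem, nor a residue formula is assumed.
* The residue equality needs no induction. The required decomposition of a class is given by Poincaré duality (§5).

Some ingredients are borrowed. Tolman and Weitsman remark that Mayer–Vietoris settles the case $T=S^1$, but use the argument above for higher rank. Replacing the norm-square by a convex function goes back to Atiyah and Bott [AB1]. Making the critical set smooth by a generic shift appears, for the norm-square, in Paradan [Pa].

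## 2. Standard facts

Theorem A uses only the following three facts.

**(F1) Gluing and continuity.** On closed invariant subsets of $M$ we use Čech cohomology of the Borel construction. In any given degree it is computed on a compact approximation, and on manifolds it is the usual theory. Classes on two closed sets that agree on the intersection come from a class on the union. A class on a closed set extends to a neighbourhood. See [Sp, Chapter 6].

**(F2) Local structure of $\mu$** (see [Ki, §§3–4]). The image of $d\mu_x$ is the annihilator $\mathfrak t_x^\perp$ of the Lie algebra of the stabilizer of $x$. Only finitely many subtori $G$ occur as identity components of stabilizers.

Each of the finitely many components $N$ of $M^G$ is a submanifold, and $\mu(N)$ lies in a translate $L_N$ of $\mathfrak g^\perp$. The torus $G$ acts on the normal bundle of $N$ with nonzero weights $\alpha\in\mathfrak g^*$. For $\xi\in\mathfrak g$ and $x\in N$, with suitable norms,
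$$\operatorname{Hess}_x\mu^\xi(u+v)=\sum_\alpha\alpha(\xi)\,|v_\alpha|^2 .$$
Here $u\in T_xN$, and $v=\sum v_\alpha$ is the weight decomposition of a normal vector.

**(F3) The Atiyah–Bott criterion** [AB1, §1 and Proposition 13.4]. Call an invariant Morse–Bott function $f$ on $M$ *admissible* if each critical component is fixed pointwise by a subtorus that fixes no nonzero vector of its negative normal bundle. The Euler classes of these bundles are then not zero divisors, so the long exact sequence at each critical level splits into short ones. Consequently, for every regular value $c$:

* (a) every equivariant class on $\{f\le c\}$ extends to $M$;
* (b) an equivariant class on $\{f\le c\}$ is zero if it vanishes on the critical components in that set.

For generic $\xi$, the function $\mu^\xi$ is admissible by (F2), with critical set $M^T$. Applying (b) to $\pm\mu^\xi$ gives
$$K^S_\pm=\{\eta\in H:\ \eta\text{ vanishes on }\{\pm\mu^\xi\ge0\}\}.\tag{1}$$

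## 3. Proof of Theorem A

For a compact convex set $P\subset\mathfrak t^*$ and a point $x\in\mathfrak t^*$, put
$$M_P=\mu^{-1}(P),\qquad I(P)=\ker\big(H\to H_T^*(M_P)\big),\qquad P_x=\operatorname{conv}(P\cup\{x\}).$$
Enlarging $P$ shrinks $I(P)$, and $I(\{0\})=\ker\kappa$. The following proposition is proved in §4, independently of this section.

**Proposition 1.** *For compact convex $P$, the restriction $H\to H_T^*(M_P)$ is onto.*

**Lemma 2.** *If the segment $[x,y]$ meets the compact convex set $P$, then*
$$I(P)=I(P_x)+I(P_y).$$

*Proof.* Let $z=\lambda x+(1-\lambda)y\in P$, with $0\le\lambda\le1$.

First, $P_x\cup P_y$ is convex. Indeed, its convex hull is the union of the sets $P_u$ for $u\in[x,y]$, and each such $u$ lies in $[x,z]\subset P_x$ or in $[z,y]\subset P_y$.

Second, $P_x\cap P_y=P$. Suppose $w=(1-s)p+sx=(1-t)q+ty$, with $p,q\in P$ and $s,t\in[0,1]$. If $st=0$, then $w\in P$. Otherwise
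$$\Big(\frac\lambda s+\frac{1-\lambda}t\Big)w=\frac{\lambda(1-s)}s\,p+\frac{(1-\lambda)(1-t)}t\,q+z$$
exhibits $w$ as a convex combination of $p,q,z\in P$.

Now let $\eta\in I(P)$. The class $0$ on $M_{P_x}$ and the class $\eta$ on $M_{P_y}$ agree on the intersection $M_P$. They glue by (F1), and by Proposition 1 the glued class extends to some $\theta\in H$. Then $\theta\in I(P_x)$ and $\eta-\theta\in I(P_y)$. The reverse inclusion is clear. ∎

*Proof of Theorem A.* Let $J=\sum_S(K_-^S+K_+^S)$. By (1) and the inclusion $\mu^{-1}(0)\subset\{\mu^\xi=0\}$,
$$J\subset\sum_S\ker\kappa_S\subset\ker\kappa=I(\{0\}).$$
It therefore suffices to prove that
$$I(P)\subset J\quad\text{for every compact convex }P\text{ containing }0.$$

The set $A=\mu(M^T)$ is finite, and $0\notin A$ because $0$ is a regular value. A lattice vector is generic if it avoids the hyperplanes $a^\perp$ for $a\in A$ and the finitely many subspaces $\mathfrak t_x\neq\mathfrak t$. So every nonempty open cone in $\mathfrak t$ contains a generic vector.

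We induct on the number of points of $A\setminus P$.

*Case 1: $0\notin\operatorname{conv}(A\setminus P)$.* This includes the base case $A\subset P$. The vectors $\xi$ that are positive on $A\setminus P$ form a nonempty open cone. Choose a generic one. Then every $F\in\mathcal F_-$ lies in $M_P$, so $I(P)\subset K_-^S\subset J$.

*Case 2: $0\in\operatorname{conv}(A\setminus P)$.* Consider
$$D=\{x\in\mathfrak t^*:\ I(P_x)\subset J\}.$$
By induction, $D$ contains $A\setminus P$. Moreover $D$ is convex. For if $x,y\in D$ and $z\in[x,y]$, then Lemma 2 applied to $P_z$ gives
$$I(P_z)=I\big((P_z)_x\big)+I\big((P_z)_y\big)\subset I(P_x)+I(P_y)\subset J .$$
Hence $0\in D$. Since $P_0=P$, this says that $I(P)\subset J$. ∎

## 4. Proof of Proposition 1

**Lemma 3.** *Let $\varphi:\mathfrak t^*\to\mathbb R$ be smooth with positive definite Hessian. For almost every $\tau\in\mathfrak t$, the function $f=\varphi\circ\mu+\mu^\tau$ is admissible.*

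*Proof.* For each of the finitely many triples $(G,N,\alpha)$ in (F2), consider the smooth map
$$L_N\times\ker\alpha\to\mathfrak t,\qquad(a,\xi)\mapsto\xi-d\varphi_a .$$
Its domain has dimension $\dim T-1$, so its image has measure zero. Take $\tau$ outside all these images.

Let $x$ be a critical point of $f$. Let $G$ be the identity component of its stabilizer, and $N$ the component of $M^G$ through $x$. Put $a=\mu(x)$ and $\xi=d\varphi_a+\tau$. At every point of $\mu^{-1}(a)$ we have $df=d\mu^\xi$. Hence $\xi\in\mathfrak g$, and all points of $C=N\cap\mu^{-1}(a)$ are critical. By the choice of $\tau$, we have $\alpha(\xi)\ne0$ for every normal weight $\alpha$.

Since $\mu$ is $G$-invariant, $d\mu_x$ kills the normal weight spaces. Thus $\mu:N\to L_N$ is a submersion at $x$, and $C$ is a manifold near $x$. The chain rule gives
$$\operatorname{Hess}_xf(u+v)=\operatorname{Hess}_a\varphi\,(d\mu_xu)+\sum_\alpha\alpha(\xi)\,|v_\alpha|^2 .$$
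The null space of this form is $T_xN\cap\ker d\mu_x=T_xC$. So $f$ is Morse–Bott, with critical set equal to $C$ near $x$.

The compact group $G$ fixes an open subset of the critical component through $x$, and hence the whole component. It fixes no nonzero vector of the negative bundle, because the Hessian is nonnegative on $(T_xM)^G=T_xN$. ∎

*Proof of Proposition 1.* By (F1) and the compactness of $M$, a given class on $M_P$ extends to $\mu^{-1}(U)$ for some open $U\supset P$.

Each point of the compact set $B=\mu(M)\setminus U$ can be strictly separated from $P$. So there are affine functions $\ell_1,\dots,\ell_r$, all negative on $P$, such that at each point of $B$ one of them is positive. For large $k$ and small $\varepsilon>0$, the function
$$\varphi(a)=\sum_i e^{k\ell_i(a)}+\varepsilon|a|^2$$
is less than $\frac12$ on $P$, is greater than $1$ on $B$, and has positive definite Hessian.

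Lemma 3, with $\tau$ small, gives an admissible $f$ with $f<\frac12$ on $M_P$ and $f>1$ outside $\mu^{-1}(U)$. For a regular value $c\in(\frac12,1)$,
$$M_P\subset\{f\le c\}\subset\mu^{-1}(U).$$
Restrict the class from $\mu^{-1}(U)$ to $\{f\le c\}$, and extend it to $M$ by (F3a). ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B

We use two more standard facts.

* **Localization** [AB2]. For $\eta\in H$ we have $\sum_F\int_F\eta|_F/e_F=\int_M\eta\in R$, where $F$ runs over all fixed components.
* **Equivariant Poincaré duality.** Every $R$-linear map $H\to R$ has the form $\zeta\mapsto\int_M\theta\zeta$ with $\theta\in H$. Indeed, $H$ is a free $R$-module with $H/R^{>0}H=H^*(M)$ [Ki, Proposition 5.8]. Modulo $R^{>0}$, the map $H\to\operatorname{Hom}_R(H,R)$ is ordinary Poincaré duality, so it is onto by the graded Nakayama lemma.

**The first equality.** The sum $K_-^S+K_+^S$ is direct by (F3b), applied to $\mu^\xi$ with $c$ large. It lies in $\ker\kappa_S$ by (1). Conversely, let $\eta\in\ker\kappa_S$. Glue $0$ on $\{\mu^\xi\le0\}$ to $\eta$ on $\{\mu^\xi\ge0\}$. This gives $\theta\in K_-^S$ with $\eta-\theta\in K_+^S$.

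**The second equality.** Since $M^S=M^T$, every normal weight of a fixed component has nonzero $X$-coefficient. Thus $\Lambda(\eta\zeta)$ has a Laurent expansion at $X=\infty$ with coefficients in $\mathbb C[Y_1,\dots,Y_m]$. By the residue theorem, $\operatorname{Res}_X^+$ is the coefficient of $X^{-1}$. Replacing $\zeta$ by $X^j\zeta$ for all $j\ge0$ shows that
$$\eta\in\ker_{\rm res}\kappa_S\iff\Lambda(\eta\zeta)\in R\ \text{ for all }\zeta\in H.\tag{2}$$
If $\eta\in K_+^S$, then $\Lambda(\eta\zeta)=0$. If $\eta\in K_-^S$, then $\Lambda(\eta\zeta)=\int_M\eta\zeta\in R$. So both spaces lie in the residue kernel.

Conversely, let $\eta\in\ker_{\rm res}\kappa_S$. By (2) and duality, there is $\theta\in H$ with
$$\int_M\theta\zeta=\Lambda(\eta\zeta)\qquad\text{for all }\zeta\in H.$$
Take for $\zeta$ the push-forward of a class $\gamma\in H_T^*(F)$. It restricts to $e_F\gamma$ on $F$ and to $0$ on the other fixed components. Hence
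$$\int_F\theta|_F\,\gamma=\begin{cases}\int_F\eta|_F\,\gamma,&F\in\mathcal F_+,\\[2pt]0,&F\in\mathcal F_-.\end{cases}$$
Poincaré duality on each $F$ gives $\theta\in K_-^S$ and $\eta-\theta\in K_+^S$. ∎

## 6. The nonabelian comparison

The paper [JMW] also has a separate result comparing a nonabelian group with its maximal torus (Theorem 1.8 there). For completeness we record a short proof. It is Martin's argument [Ma], and no novelty is claimed for it. The extension to singular quotients in the appendix of [JMW] is not treated here.

Let a compact connected group $G$, with maximal torus $T$ and Weyl group $W$, act on $M$ in a Hamiltonian way. Suppose that $0$ is a regular value of both moment maps, and let $\mathcal D\in R$ be the product of the positive roots. The result says that for $\eta\in H_G^*(M)$,
$$\kappa_G(\eta)=0\iff\kappa(\mathcal D\eta)=0\iff\kappa(\mathcal D^2\eta)=0 .$$

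The suborbifold $i:Z=\mu_G^{-1}(0)/T\hookrightarrow M/\!/T$ is the transverse zero set of the section $\mu_G$ of the bundle associated with $(\mathfrak g/\mathfrak t)^*$. This bundle has Euler class $\pm\kappa(\mathcal D)$, so $i_*i^*$ is multiplication by $\pm\kappa(\mathcal D)$. The class $i^*\kappa(\eta)$ is the pull-back of $\kappa_G(\eta)$. Thus the first condition implies the second, which clearly implies the third.

The fibration $Z\to M/\!/G$ has fibre $G/T$, over which $\mathcal D$ integrates to $\pm\chi(G/T)=\pm|W|$. So for $\zeta\in H_G^*(M)$ the orbifold integrals satisfy
$$\int_{M/\!/T}\kappa(\mathcal D^2\eta\zeta)=\pm\int_Z i^*\kappa(\mathcal D\eta\zeta)=\pm|W|\int_{M/\!/G}\kappa_G(\eta)\,\kappa_G(\zeta).$$
Since $\kappa_G$ is onto [Ki], Poincaré duality shows that the third condition implies the first. ∎

## References

[AB1] M. F. Atiyah and R. Bott, The Yang–Mills equations over Riemann surfaces, *Phil. Trans. Roy. Soc. London A* 308 (1983), 523–615.

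[AB2] M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, *Topology* 23 (1984), 1–28.

[Go] R. F. Goldin, An effective algorithm for the cohomology ring of symplectic reductions, *Geom. Funct. Anal.* 12 (2002), 567–583.

[HL] M. Harada and G. D. Landweber, The $K$-theory of abelian symplectic quotients, arXiv:math/0612660.

[Je] L. C. Jeffrey, The residue formula and the Tolman–Weitsman theorem, *J. reine angew. Math.* 562 (2003), 51–58.

[JM] L. C. Jeffrey and A.-L. Mare, The kernel of the equivariant Kirwan map and the residue formula, arXiv:math/0211119.

[JMW] L. C. Jeffrey, A.-L. Mare and J. M. Woolf, The Kirwan map, equivariant Kirwan maps, and their kernels, arXiv:math/0211297.

[Ki] F. C. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

[Ma] S. Martin, Symplectic quotients by a nonabelian group and by its maximal torus, preprint, 2000.

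[Pa] P.-E. Paradan, Formules de localisation en cohomologie équivariante, *Compositio Math.* 117 (1999), 243–293.

[Sp] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

[TW] S. Tolman and J. Weitsman, The cohomology rings of symplectic quotients, *Comm. Anal. Geom.* 11 (2003), 751–773; arXiv:math/9807173.
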